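\documentclass[12pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry,amssymb,amsthm,lmodern}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\sd}{\operatorname{sd}}
\newcommand{\link}{\operatorname{link}}
\newcommand{\ee}{\mathbf{e}}

\begin{document}

\title[Unshellable barycentric subdivisions]{Unshellable barycentric subdivisions\\ of convex balls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A triangulation of a convex polytope need not be shellable, but it becomes
so after enough barycentric subdivisions. Adiprasito and Benedetti showed
that two subdivisions always suffice, and that one suffices in dimension
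$3$. They conjectured that one suffices in every dimension.

In this paper, we disprove their conjecture in every dimension $d\geq4$. The
counterexamples come from a complete simplicial fan in $\R^{4}$ whose
barycentric subdivision is not shellable. We glue relative cycles to obtain
a small gadget carrying a twisted homology class, and then place more copies
of the gadget on a set of vertices than a shelling can account for.
\end{abstract}

\maketitle

\section{Introduction}

To \emph{shell} a simplicial complex is to assemble its facets in an order
that keeps the topology under control at every step; see
Section~\ref{sec:Background} for definitions. Convexity is a basic source of
shellings. Bruggesser and Mani \cite{BrM} showed that the boundary of a
convex polytope is always shellable. For triangulations of the polytope
itself the situation is more delicate, as Rudin \cite{Rudin} found a
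triangulation of the tetrahedron that is not shellable. (All triangulations
of polytopes in this paper are by straight simplices.)

The barycentric subdivision $\sd\Delta$ of a shellable complex $\Delta$ is
again shellable, and one may measure how far a complex is from being
shellable by the number of subdivisions that it needs. For convex balls,
this number is very small.

\begin{thm}[{Adiprasito and Benedetti \cite[Theorem 1]{AB17}}]\label{thm:AB}
If $\Delta$ is a subdivision of a convex $d$-polytope, then $\sd^{2}\Delta$
is shellable. If $d=3$, then $\sd\Delta$ is shellable.
\end{thm}

Immediately after stating this theorem, Adiprasito and Benedetti conjecture
that $\sd\Delta$ is shellable also for $d\geq4$. They proved in \cite{AB20}
the weaker statement that $\sd\Delta$ is always collapsible. Further
conditions for the shellability of a second barycentric subdivision were
given by Hachimori \cite{Hachimori} and by Magnard, Skotnica and Tancer
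\cite{MST}.

The link of an interior vertex in a triangulated $4$-polytope is a geodesic
triangulation of $S^{3}$, so a natural place to look for a counterexample is
among knots with few geodesic edges. Short knots obstruct shellability by
work of Lickorish \cite{Lickorish}. Ehrenborg and Hachimori \cite{EH} showed
that a knot of bridge number $b$ in a shellable $3$-sphere has at least $2b$
edges, and Benedetti and Menara \cite{BM} recently extended and refined this
inequality for links. However, a generic linear function has at most one
critical point inside a geodesic edge. A geodesic link with $e$ edges
therefore has $b\leq e$, and it satisfies the inequality once its edges are
subdivided.

We will instead use graphs that have many more edges than vertices. Our
first result says that the complement of a geodesic graph can have more
homology than the graph has vertices. Write $v(\cdot)$ for the number of
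vertices, and $\F_{\rho}$ for the field $\F_{3}$ twisted by a mod~$2$
cohomology class $\rho$.

\begin{thm}\label{thm:Graph}
For every $k\geq0$ there are a nonempty geodesic graph $G\subseteq S^{3}$
and a class $\rho\in H^{1}(S^{3}\setminus G;\Z/2)$ such that
\[
\dim H_{2}(S^{3}\setminus G;\F_{\rho})\geq v(G)+k.
\]
\end{thm}

This gives an obstruction that survives one barycentric subdivision.

\begin{thm}\label{thm:Fan}
For every $k\geq0$ there is a complete simplicial fan in $\R^{4}$ whose
underlying simplicial $3$-sphere $\Sigma$ has the following properties.
\begin{enumerate}
\item The barycentric subdivision $\sd\Sigma$ is not shellable.
\item Every discrete Morse function on $\Sigma$ has more than $k$ critical
edges.
\end{enumerate}
\end{thm}

Our main result follows by making $\Sigma$ the link of a face.

\begin{thm}\label{thm:Main}
Every convex polytope of dimension $d\geq4$ has a triangulation $\Delta$
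such that $\sd\Delta$ is not shellable. Moreover, $\sd\Delta$ is not
shellable relative to any subcomplex of its boundary.
\end{thm}

Thus the conjecture of Adiprasito and Benedetti fails in every dimension for
which it was made. Together with Theorem~\ref{thm:AB}, Rudin's example and
the shellability of discs, this determines the number of barycentric
subdivisions needed to make every triangulation of a $d$-polytope shellable.
It is $0$ for $d\leq2$, it is $1$ for $d=3$, and it is $2$ for $d\geq4$.

Our method resembles that of Santamar\'ia-Galvis and Woodroofe \cite{SW}. They
construct gadgets by shelling small pieces relative to their interfaces and
gluing the results, and they join many gadgets along a few common faces.
They then analyze an arbitrary shelling by sorting the pieces according to
when they finish. We use this sorting argument in Lemma~\ref{lem:Few}. One difference is that we
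have no control over the triangulation around our gadgets, so the objects we
glue are relative cycles, which do not depend on it. The new ingredient is a
gadget whose cycle stays away from all of its vertices. This relies on the
positive curvature of $S^{3}$, and it lets any number of gadgets share a
vertex.

Our examples are very large, and it would be interesting to have small ones.
We also do not know whether the barycentric subdivision of a triangulated
convex polytope is always constructible.

In Section~\ref{sec:Background} we collect background and prove a gluing
lemma for relative cycles. In Section~\ref{sec:Baskets} we construct the
gadget and prove Theorem~\ref{thm:Graph}. In Section~\ref{sec:Nonshell} we
deduce Theorems~\ref{thm:Fan} and~\ref{thm:Main}.

\section{Background}\label{sec:Background}

Let $\Delta$ be a finite pure simplicial complex, and let $\Gamma$ be a
subcomplex. A \emph{shelling of $\Delta$ relative to $\Gamma$} is an order
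$\sigma_{1},\dots,\sigma_{\ell}$ on the facets of $\Delta$ that are not in
$\Gamma$, with the following property. Among the faces of $\sigma_{j}$ that
lie neither in $\Gamma$ nor in an earlier facet (the \emph{new} faces),
there is a unique minimal one. When $\Gamma$ has no faces, this is an
ordinary \emph{shelling}. A facet that is its own minimal new face is a
\emph{homology facet}. In a shelling of a pure $2$-dimensional complex, the
number of homology facets is the reduced Euler characteristic. See
\cite{Bjorner95,SW} for more details.

The following lemma is standard.

\begin{lem}\label{lem:Link}
If $\Delta$ is shellable relative to $\Gamma$, and $F$ is a face of $\Delta$
that is not in $\Gamma$, then $\link_{\Delta}F$ is shellable.
\end{lem}

\begin{proof}
Take the induced order on the facets $\sigma_{j}\setminus F$ of the link. No
face containing $F$ is in $\Gamma$, so $E\subseteq\sigma_{j}\setminus F$ is
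new in the link exactly when $E\cup F$ is new in $\sigma_{j}$. If
$\gamma$ is the minimal new face of $\sigma_{j}$, this says that
$E\supseteq\gamma\setminus F$.
\end{proof}

The \emph{barycentric subdivision} $\sd\Delta$ is the complex of chains of
nonempty faces of $\Delta$. We need a special case of the fact that rank
selection preserves shellability.

\begin{lem}[{Bj\"orner \cite[Theorem 4.1]{Bjorner80}}]\label{lem:Rank}
If $\Delta$ is pure and $\sd\Delta$ is shellable, then the barycentric
subdivision of each skeleton of $\Delta$ is shellable.
\end{lem}

We regard $S^{d-1}$ as the set of rays in $\R^{d}$, and let a nonzero vector
stand for its ray. Invertible linear maps thus act on $S^{d-1}$ by
homeomorphisms. A \emph{simplicial fan} is a finite collection of simplicial
cones that is closed under taking faces, and in which any two cones meet in
a common face. It is \emph{complete} if it covers $\R^{d}$, in which case it
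triangulates $S^{d-1}$. A \emph{geodesic graph} is the graph in $S^{3}$
given by a simplicial fan in $\R^{4}$ whose cones have dimension at most
$2$.

\begin{thm}[Rohrer \cite{Rohrer}; see also Ewald and Ishida \cite{EI}]\label{thm:Complete}
Every simplicial fan in $\R^{d}$ is a subfan of a complete simplicial fan.
\end{thm}

We will use homology with local coefficients, as in
\cite[Section 3.H]{Hatcher}. For $\rho\in H^{1}(Y;\Z/2)$, let $\F_{\rho}$ be
the local system on $Y$ with stalk $\F_{3}$ and with monodromy
$(-1)^{\rho(\gamma)}$ along a loop $\gamma$. Fix a generator of the stalk at
a base point. Each based loop $\gamma$ then determines a twisted $1$-chain
$[\gamma]$, and modulo boundaries
\begin{equation}\label{eq:Fox}
[\gamma\gamma']=[\gamma]+(-1)^{\rho(\gamma)}[\gamma'].
\end{equation}
If $\rho(\gamma)=0$, then $[\gamma]$ is a cycle. Since the units of $\F_{3}$
are $\pm1$, its class in $H_{1}(Y;\F_{\rho})$ is determined up to sign by
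the free homotopy class of $\gamma$.

The next lemma plays the role that the Gluing Lemma for relative shellings
plays in \cite{SW}. Let $Q$ be a finite connected graph with at least one
edge and no loops. Suppose that a $3$-manifold $Y$ is cut by disjoint
two-sided surfaces $Y_{f}$, one for each edge $f$ of $Q$, into pieces
$Y_{z}$, one for each vertex $z$, so that $Y_{f}$ lies between the pieces
at the two ends of $f$. For a set $J$ of edges, let
$\omega_{J}\in H^{1}(Y;\Z/2)$ count the crossings of a loop with
$\bigcup_{f\in J}Y_{f}$.

\begin{lem}[Gluing relative cycles]\label{lem:Gluing}
Let $\rho\in H^{1}(Y;\Z/2)$. Suppose that each $Y_{f}$ contains a loop
$\lambda_{f}$ with $\rho(\lambda_{f})=0$, such that
\begin{enumerate}
\item $[\lambda_{f}]\neq0$ in $H_{1}(Y_{f};\F_{\rho})$ for each edge $f$, and
\item for each vertex $z$, some choice of signs gives
$\sum_{f\ni z}\pm[\lambda_{f}]=0$ in $H_{1}(Y_{z};\F_{\rho})$.
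\end{enumerate}
Then $H_{2}(Y;\F_{\rho+\omega_{J}})\neq0$ for some set $J$ of edges.
\end{lem}

\begin{proof}
By (2), there is a twisted $2$-chain $u_{z}$ in $Y_{z}$ with
$\partial u_{z}=\sum_{f\ni z}\pm[\lambda_{f}]$. If $f$ has ends $z$ and
$z'$, then the terms of $\partial u_{z}$ and $\partial u_{z'}$ on
$\lambda_{f}$ are either opposite or equal. Let $J$ be the set of edges
where they are equal.

The local system $\F_{\rho+\omega_{J}}$ is obtained from $\F_{\rho}$ by
cutting along $Y_{f}$ for each $f\in J$, and regluing with the sign $-1$.
After this change all boundary terms cancel, so $\sum_{z}u_{z}$ is a cycle.
Now split $Y$ into one piece $Y_{z}$ and the union of the others. The
Mayer--Vietoris connecting map sends the class of our cycle to
$(\pm[\lambda_{f}])_{f\ni z}$, which is nonzero by (1).
\end{proof}

\section{Ribbons and baskets}\label{sec:Baskets}

In this section we prove Theorem~\ref{thm:Graph}. Our gadget is made from
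six ribbons, with both ends of each ribbon threaded through the middle parts
of others. We call it a \emph{basket}.

\subsection{Construction of the basket}\label{subsec:Basket}

Write $\R^{4}=\R^{3}\oplus\R\ee$, and let $S^{2}\subseteq S^{3}$ be the set
of rays in $\R^{3}$. We identify $S^{3}\setminus\{\pm\ee\}$ with
$S^{2}\times\R$, by letting $(w,h)$ correspond to the ray of $w+h\ee$ for a
unit vector $w$. We call $h$ the \emph{height}.

For $\varepsilon=\pm1$ and $-3\leq s\leq3$, set
\[
\alpha_{0,\varepsilon}(s)=(s,2\varepsilon s,\varepsilon),\qquad
\alpha_{1,\varepsilon}(s)=(\varepsilon,s,2\varepsilon s),\qquad
\alpha_{2,\varepsilon}(s)=(2\varepsilon s,\varepsilon,s).
\]
These are six geodesic \emph{arcs} in $S^{2}$. A cyclic shift of the
coordinates increases the first index by $1$ modulo $3$.

Two arcs with the same first index lie in opposite open hemispheres, so they
are disjoint. If $\alpha_{0,\varepsilon}(s)=\mu\,\alpha_{1,\eta}(s')$ with
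$\mu>0$, then the three coordinates give in turn $s=\mu\eta$,
$s'=2\varepsilon\eta$ and $\mu=1/4$. Hence the arcs meet in exactly twelve
\emph{crossings}, namely
\begin{equation}\label{eq:Crossing}
4\,\alpha_{i,\varepsilon}(\eta/4)=\alpha_{i+1,\eta}(2\varepsilon\eta),
\qquad i\in\Z/3,\quad\varepsilon,\eta=\pm1.
\end{equation}
Each arc has one crossing at each of $s=-2,-\frac14,\frac14,2$. Let $Q^{+}$
be the union of the arcs, and let $Q$ be the union of their parts with
$|s|\leq2$. Then $Q$ is a connected cubic graph, with the $12$ crossings as
vertices and with $18$ edges.

Call the twelve vectors $\alpha_{i,\varepsilon}(\pm3)$ the \emph{tips}, and
list them as $p_{1},\dots,p_{12}$. The arcs span the six planes $y=\pm2x$,
$z=\pm2y$ and $x=\pm2z$, while the coordinates of a tip are, up to signs, a
cyclic shift of $(3,6,1)$. It follows that
\begin{equation}\label{eq:Tips}
\text{no tip lies in the plane of an arc other than its own.}
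\end{equation}
In particular, any two tips are linearly independent.

The \emph{ribbon} over an arc $\alpha$ is the spherical quadrilateral
\[
\{\alpha(s)+u\ee\,:\,|s|\leq3,\ |u|\leq1\}.
\]
Its boundary is a geodesic $4$-cycle, which we call a \emph{frame}. A frame
consists of two \emph{rails} ($u=\pm1$) and two \emph{short sides}
($s=\pm3$). The rails lie over $\alpha$ at heights $\pm1/|\alpha(s)|$, which
are in $[-1,1]$.

At the crossing (\ref{eq:Crossing}), the rails over $\alpha_{i,\varepsilon}$
have heights $\pm4/\sqrt{21}$, while those over $\alpha_{i+1,\eta}$ have
heights $\pm1/\sqrt{21}$. We call these the \emph{outer} and \emph{inner}
rails at the crossing. Thus the six frames are pairwise disjoint. Their
union is the \emph{basket} $W$, a geodesic graph with the $24$ vertices
$p_{i}\pm\ee$. Observe that of the three edges of $Q$ at a crossing, two run
along the outer rails and one runs along the inner rails.

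\subsection{A relative cycle at each crossing}

Let $U$ be the closed $r$-neighborhood of $Q$ in $S^{2}$. We take $r$ small,
so that $U$ is a regular neighborhood of $Q$, and each arc meets $U$ in a
single subarc that contains neither tip. Set
\[
N=U\times[-2,2],\qquad Y=N\setminus W.
\]
The handlebody $N$ deformation retracts to $Q$. Each rail passes through
$N$, but $N$ contains no vertex of $W$.

For each edge $f$ of $Q$, cut $U$ along a short segment $I_{f}$ across the
middle of $f$. The discs $D_{f}=I_{f}\times[-2,2]$ divide $N$ into balls
$B_{z}$, one for each crossing $z$. Put
\[
Y_{f}=D_{f}\setminus W,\qquad Y_{z}=B_{z}\setminus W,\qquad
\lambda_{f}=\partial D_{f}.
\]
Let $\rho_{W}\in H^{1}(Y;\Z/2)$ be the linking number with $W$ modulo $2$.

Each $Y_{f}$ is a disc with two punctures. It deformation retracts to a
wedge of two circles $a,b$ with $\rho_{W}(a)=\rho_{W}(b)=1$, and
$\lambda_{f}$ is homotopic to $ab$. Hence $\rho_{W}(\lambda_{f})=0$, and
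$[\lambda_{f}]=[a]-[b]$ is nonzero in $H_{1}(Y_{f};\F_{\rho_{W}})$. This is
the first condition of Lemma~\ref{lem:Gluing}. We now verify the second.

\begin{lem}\label{lem:Crossing}
If $f,f',f''$ are the edges of $Q$ at a crossing $z$, then
$[\lambda_{f}]\pm[\lambda_{f'}]\pm[\lambda_{f''}]=0$ in
$H_{1}(Y_{z};\F_{\rho_{W}})$ for some choice of signs.
\end{lem}

\begin{proof}
The ball $B_{z}$ lies over a disc in which two arcs cross once. By
straightening first the arcs and then the heights, we identify $B_{z}$ with
the cube $[-3,3]^{3}$ in coordinates $(x,y,h)$, so that the outer rails are
the lines $\{y=0,\ h=\pm2\}$ and the inner rails are the lines
$\{x=0,\ h=\pm1\}$. The three discs lie in the faces $x=-3$, $x=3$ and
$y=3$, and each contains both punctures of its face. So the three loops are
freely homotopic to the boundaries of these faces.

Let $o=(0,3,3)$ and $o'=(0,3,-3)$. The boundary of the face $y=3$ consists
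of two paths $\pi_{-}$ and $\pi_{+}$ from $o$ to $o'$, where $\pi_{\pm}$
passes along $x=\pm3$. Let $a$ be the loop at $o$ and $b$ the loop at $o'$
that bound the rectangles
\[
\{0\}\times[-3,3]\times[\tfrac32,3]\qquad\text{and}\qquad
\{0\}\times[-3,3]\times[-3,-\tfrac32],
\]
both oriented counterclockwise in the $(y,h)$-plane. Each encircles one
outer rail.

The loops $a$ and $b$ may be translated to either of the faces $x=\pm3$
without meeting a rail, and on these faces there is no puncture between the
two rectangles. Hence the boundary of the face $x=\pm3$ is freely homotopic
to $a\,\pi_{\pm}\,b\,\pi_{\pm}^{-1}$. If we write $c=\pi_{+}\pi_{-}^{-1}$
and $d=\pi_{-}b\,\pi_{-}^{-1}$, then our three loops are
\[
ad,\qquad acdc^{-1},\qquad c.
\]
We have $\rho_{W}(a)=\rho_{W}(d)=1$, and $\rho_{W}(c)=0$ since $c$ encircles
both inner rails. By (\ref{eq:Fox}),
\[
[acdc^{-1}]=[a]-[c]-[d]+[c^{-1}]=[ad]-2[c].
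\]
As $-2=1$ in $\F_{3}$, this is the desired relation.
\end{proof}

Lemma~\ref{lem:Gluing} now glues the twelve relative cycles together.

\begin{cor}\label{cor:Basket}
There is a set $J$ of edges of $Q$ such that
$H_{2}(Y;\F_{\rho_{W}+\omega_{J}})\neq0$.
\end{cor}

\subsection{Many baskets on few vertices}

Fix a positive integer $m$. We will place one basket for each point
$n=(n_{1},\dots,n_{12})$ of the grid $\{1,\dots,m\}^{12}$. The baskets along
a grid line in direction $i$ will share their $i$th tip.

\begin{lem}\label{lem:Generic}
There are linear maps $g_{n}\colon\R^{3}\to\R^{4}$, as close as desired to
the inclusion, with the following properties.
\begin{enumerate}
\item The vector $g_{n}p_{i}$ does not depend on $n_{i}$.
\item Let $n\neq n'$, and let $\alpha,\alpha'$ be arcs, with tips $p,q$ and
$p',q'$ respectively. Then $g_{n}p,g_{n}q,g_{n'}p',g_{n'}q'$ are linearly
independent, except in the following case.
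\item If $n$ and $n'$ differ only in coordinate $i$, and $\alpha=\alpha'$ is
the arc with tips $p_{i}$ and $q$, then $g_{n}p_{i},g_{n}q,g_{n'}q,\ee$ are
linearly independent.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\mathcal{L}$ be the vector space of tuples $(L_{0},\dots,L_{12})$ of
linear maps $\R^{3}\to\R^{4}$ such that $L_{i}p_{i}=0$ for $1\leq i\leq12$.
Set
\[
g_{n}=L_{0}+n_{1}L_{1}+\dots+n_{12}L_{12}.
\]
Then (1) holds. Conditions (2) and (3) ask that finitely many determinants
be nonzero, and each determinant is a polynomial on $\mathcal{L}$. It
suffices to show that none of these polynomials vanishes identically. For
then the conditions hold on a dense subset of $\mathcal{L}$, and we may take
$L_{0}$ near the inclusion and the other $L_{i}$ near zero.

Suppose that $n$ and $n'$ differ in at least two coordinates $i$ and $j$.
Since $p_{i}$ and $p_{j}$ are independent, every linear map is the sum of
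one that kills $p_{i}$ and one that kills $p_{j}$. So $(g_{n},g_{n'})$ ranges
over all pairs of linear maps, and the four vectors in (2) are arbitrary.

Now suppose that $n$ and $n'$ differ only in coordinate $i$. Then
$(g_{n},g_{n'})$ ranges over all pairs that agree on $p_{i}$. If $p_{i}$ is
not a tip of $\alpha'$, then $p_{i},p',q'$ is a basis of $\R^{3}$ by
(\ref{eq:Tips}). Thus $g_{n'}p'$ and $g_{n'}q'$ may be chosen freely after
$g_{n}$, and the four vectors are again arbitrary. The case where $p_{i}$ is
not a tip of $\alpha$ is symmetric. What remains is (3), where
$g_{n}p_{i}$, $g_{n}q$ and $g_{n'}q$ are arbitrary.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:Graph}}

We proceed in three steps.

\medskip
\emph{Step 1: the graph.} For each edge $f$ of $Q$, choose a small spherical
triangle that meets $Q^{+}$ in a single point, where it crosses $f$
transversally at an interior point of both. Choose these $18$ triangles to
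be disjoint. Let $A_{f}$ be the boundary of the triangle at $f$, and let $A$
be the union of the $A_{f}$.

Take the maps $g_{n}$ of Lemma~\ref{lem:Generic} close enough to the
inclusion that $\ee\notin g_{n}(\R^{3})$, that $g_{n}$ is injective, and that
the restriction of $g_{n}$ to $Q^{+}$ is homotopic to the inclusion within
$S^{3}\setminus A$. By the lemma, if $n\neq n'$ then the arcs
$g_{n}(\alpha)$ and $g_{n'}(\alpha')$ are disjoint, except that in case (3)
they meet in their common tip. In particular, $g_{n}(Q)$ is disjoint from
$g_{n'}(Q^{+})$.

For $t>0$, define an invertible linear map of $\R^{4}$ by
\[
\varphi_{n}(w+h\ee)=g_{n}w+th\ee,
\]
and put $W_{n}=\varphi_{n}(W)$, $N_{n}=\varphi_{n}(N)$ and
$Y_{n}=\varphi_{n}(Y)$. As $r$ and $t$ tend to $0$, the set $N_{n}$ shrinks
to $g_{n}(Q)$, and the image of the ribbon over $\alpha$ shrinks to
$g_{n}(\alpha)$. So we may fix $r$ and $t$ small enough that:
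\begin{itemize}
\item the $N_{n}$ are pairwise disjoint, and $A$ misses every $N_{n}$ and
every $W_{n}$;
\item $N_{n}$ misses the ribbons of $W_{n'}$ whenever $n'\neq n$; and
\item ribbons of different baskets are disjoint, except in case (3).
\end{itemize}
In case (3), the two ribbons lie in the hyperplanes spanned by
$g_{n}p_{i},g_{n}q,\ee$ and by $g_{n}p_{i},g_{n'}q,\ee$. These hyperplanes
meet in the span of $g_{n}p_{i}$ and $\ee$, so the ribbons meet exactly in a
common short side. Therefore
\[
G=A\cup\bigcup_{n}W_{n}
\]
is a geodesic graph, and $N_{n}\setminus G=Y_{n}$. The vertices of $W_{n}$
are the points $g_{n}p_{i}\pm t\ee$, so Lemma~\ref{lem:Generic}~(1) gives
\begin{equation}\label{eq:Vertices}
v(G)\leq24m^{11}+54.
\end{equation}

\medskip
\emph{Step 2: the local system.} Let $X=S^{3}\setminus G$, and let $J$ be as
in Corollary~\ref{cor:Basket}. Define $\rho\in H^{1}(X;\Z/2)$ to be the sum
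modulo $2$ of the linking numbers with all of the $W_{n}$, and with the
$A_{f}$ for $f\in J$.

We compute the pullback of $\rho$ under $\varphi_{n}\colon Y\to X$. The
basket $W_{n}$ contributes $\rho_{W}$, as $\varphi_{n}$ is a homeomorphism
of $S^{3}$. The other baskets contribute nothing, as their frames bound
ribbons that miss $N_{n}$. The contribution of $A_{f}$ extends over $N$, and
so is determined by its values on the cycles of $Q$. By our choice of
$g_{n}$, its value on such a cycle is $1$ exactly when the cycle uses $f$.
Thus $A_{f}$ contributes $\omega_{\{f\}}$, and the pullback of $\rho$ is
$\rho_{W}+\omega_{J}$. By Corollary~\ref{cor:Basket}, we have
$H_{2}(Y_{n};\F_{\rho})\neq0$ for every $n$.

\medskip
\emph{Step 3: independence.} The complement in $S^{3}$ of the interiors of
the disjoint handlebodies $N_{n}$ is a connected $3$-manifold with boundary.
Let $M$ be obtained from it by deleting the points of $G$. Then $M$ is still
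connected, and it is not compact. Excision and Lefschetz duality give
\[
H_{3}\Bigl(X,\bigcup_{n}Y_{n};\F_{\rho}\Bigr)\cong
H_{3}(M,\partial M;\F_{\rho})\cong H_{c}^{0}(M;\F_{\rho})=0.
\]
Hence $\bigoplus_{n}H_{2}(Y_{n};\F_{\rho})$ injects into
$H_{2}(X;\F_{\rho})$, which therefore has dimension at least $m^{12}$. By
(\ref{eq:Vertices}),
\[
\dim H_{2}(X;\F_{\rho})-v(G)\geq m^{11}(m-24)-54.
\]
This is at least $k$ for large $m$, which proves Theorem~\ref{thm:Graph}.
\qed

\subsection{Additional remarks on baskets}

Only the case $k=0$ is needed for Theorem~\ref{thm:Main}, and for this we
may take $m=25$.

Each of the six arcs making up $Q$ has both of its ends in the interiors of
other arcs. This cannot happen in Euclidean space or in an open hemisphere,
as one sees by considering an extreme point of the convex hull. So the
construction does not conflict with the case $d=3$ of Theorem~\ref{thm:AB}.
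Arrangements of this kind on $S^{2}$ have been studied by Viglietta
\cite{Viglietta} in connection with visibility problems.

The calculation in Lemma~\ref{lem:Crossing} is the one underlying Fox's
$3$-colorings \cite{Fox}, applied at a ribbon singularity. The closely
related mod~$3$ homology of a double branched cover is used in \cite{BM} to
bound bridge numbers.

\section{Non-shellability of barycentric subdivisions}\label{sec:Nonshell}

Throughout this section, $\Sigma$ is a triangulated $3$-sphere. Call a set
of edges \emph{closed} if, whenever it contains two edges of a triangle of
$\Sigma$, it also contains the third. A \emph{seed set} is a set of edges
that lies in no closed set other than the set of all edges. Let $s(\Sigma)$
be the least size of a seed set.

We will show that a shelling of $\sd\Sigma$ bounds $s(\Sigma)$ from above,
while the graph of Theorem~\ref{thm:Graph} bounds it from below. Seed sets
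arise from the following observation.

\begin{lem}\label{lem:Order}
Let $\tau_{1},\dots,\tau_{\ell}$ be triangles of $\Sigma$, and suppose that
each $\tau_{i}$ has an edge $e_{i}$ that lies in no earlier $\tau_{j}$. Then
the edges other than $e_{1},\dots,e_{\ell}$ form a seed set.
\end{lem}

\begin{proof}
The other two edges of $\tau_{i}$ are not among $e_{i},\dots,e_{\ell}$. By
induction on $i$, a closed set containing the given edges contains every
$e_{i}$.
\end{proof}

\subsection{Shellability implies few seeds}

The next lemma can be deduced from Hachimori's characterization of the
$2$-complexes that have a shellable subdivision
\cite[Theorem 8]{Hachimori}. We give a direct proof, using the sorting
argument of \cite[Section 4.4]{SW}.

\begin{lem}\label{lem:Few}
If $\sd\Sigma$ is shellable, then $s(\Sigma)\leq v(\Sigma)-1$.
\end{lem}

\begin{proof}
Let $K$ be the $2$-skeleton of $\Sigma$, and let $V$, $E$ and $T$ be its
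numbers of vertices, edges and triangles. By Lemma~\ref{lem:Rank}, there is
a shelling of $\sd K$. It has $V-E+T-1$ homology facets.

Each triangle of $K$ is divided into six facets of $\sd K$, and we say that
it \emph{finishes} at the last of these. Let $\tau_{1},\dots,\tau_{\ell}$ be
the triangles of $K$ that contain no homology facet, listed in the order in
which they finish. Then
\[
\ell\geq T-(V-E+T-1)=E-V+1.
\]

Suppose that $\tau_{i}$ finishes at the facet $\sigma$. Since $\sigma$ is
not a homology facet, one of its edges is new. The two edges of $\sigma$ at
the barycenter of $\tau_{i}$ lie in other facets inside $\tau_{i}$, and so
are not new. Hence the new edge is half of an edge $e_{i}$ of $\tau_{i}$.
The triangles $\tau_{1},\dots,\tau_{i-1}$ have already finished, so none of
them contains $e_{i}$. In particular the $e_{i}$ are distinct, and
Lemma~\ref{lem:Order} gives a seed set of size $E-\ell\leq V-1$.
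\end{proof}

\subsection{Twisted cycles imply many seeds}

The following is a homological relative of the bounds on knot groups due to
Lickorish \cite{Lickorish} and to Benedetti and Ziegler \cite{BZ}.

\begin{lem}\label{lem:Many}
Let $G$ be a nonempty subgraph of $\Sigma$, let $X$ be its complement, and
let $\rho\in H^{1}(X;\Z/2)$. Then
\[
s(\Sigma)-v(\Sigma)\geq\dim H_{2}(X;\F_{\rho})-v(G).
\]
\end{lem}

\begin{proof}
The space $X$ deformation retracts to the regular cell complex formed by the
dual cells of the faces not in $G$. Its $3$-cells correspond to the vertices
not in $G$, its $2$-cells to the edges not in $G$, and its $1$-cells to the
triangles of $\Sigma$. Trivialize $\F_{\rho}$ over each closed cell. In the
twisted cellular chain complex, the boundary of a cell then has coefficient
$\pm1$ on each of its faces of codimension one, and $0$ elsewhere. We view
$2$-chains and $3$-chains as $\F_{3}$-valued functions on the edges and on
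the vertices of $\Sigma$ that vanish on $G$.

If $c$ is a $2$-cycle, then $\pm c(e)\pm c(e')\pm c(e'')=0$ for each triangle
with edges $e,e',e''$. So the zero set of $c$ is closed, and $c=0$ as soon
as it vanishes on a seed set. Thus the space of $2$-cycles has dimension at
most $s(\Sigma)$.

Similarly, a $3$-cycle that vanishes at one end of an edge vanishes at the
other. Since $G$ is nonempty and $\Sigma$ is connected, there is no nonzero
$3$-cycle. Thus the space of $2$-boundaries has dimension $v(\Sigma)-v(G)$,
and the inequality follows.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:Fan}}

Let $G$ be the graph of Theorem~\ref{thm:Graph}. By
Theorem~\ref{thm:Complete}, there is a complete simplicial fan in $\R^{4}$
whose underlying sphere $\Sigma$ has $G$ as a subgraph. Lemma~\ref{lem:Many}
gives
\begin{equation}\label{eq:Seeds}
s(\Sigma)\geq v(\Sigma)+k.
\end{equation}
By Lemma~\ref{lem:Few}, the complex $\sd\Sigma$ is not shellable.

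Now take a discrete Morse function on $\Sigma$ in the sense of Forman
\cite{Forman}, and consider its acyclic matching of faces. By acyclicity,
the matched pairs consisting of an edge and a triangle can be ordered as in
Lemma~\ref{lem:Order}. So the critical edges, together with the edges
matched to vertices, form a seed set. Some vertex is critical, so at most
$v(\Sigma)-1$ edges are matched to vertices. By (\ref{eq:Seeds}), at least
$k+1$ edges are critical. \qed

\begin{rem}
By part (2), the ball obtained by deleting a facet from $\Sigma$ is never
collapsible. In contrast, every triangulation of a convex $3$-polytope is
collapsible, by a theorem of Chillingworth \cite{Chillingworth}.
\end{rem}

\subsection{Proof of Theorem~\ref{thm:Main}}

Let $P\subseteq\R^{d}$ be a $d$-polytope with the origin $0$ in its
interior. Let $\Phi$ be the product of the fan of Theorem~\ref{thm:Fan} with
the fan of coordinate orthants in $\R^{d-4}$. This is a complete simplicial
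fan in $\R^{d}$. On each of its rays, mark a nonzero point in the interior
of $P$.

For a nonzero cone $\kappa$ of $\Phi$, let $\psi_{\kappa}$ be the linear
function on $\kappa$ that equals $1$ at the marked points. These functions
agree on common faces. Hence the polytopes
\[
T_{\kappa}=\{w\in\kappa:\psi_{\kappa}(w)\leq1\}\qquad\text{and}\qquad
P_{\kappa}=\{w\in\kappa\cap P:\psi_{\kappa}(w)\geq1\},
\]
together with their faces, form a polytopal subdivision of $P$. Refine it to
a triangulation $\Delta$ without adding vertices, for example by pulling the
vertices in some order. The $T_{\kappa}$ are simplices, so they are faces of
$\Delta$, and they make up the star of $0$.

Let $F$ be the face of $\Delta$ consisting of $0$ and the marked points on
the $d-4$ positive coordinate axes of $\R^{d-4}$. Then
$\link_{\Delta}F\cong\Sigma$. Choose a saturated chain of faces from $\{0\}$
to $F$. This chain is a face of $\sd\Delta$ that is not in the boundary. Its
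link is the complex of chains of faces properly containing $F$, which is
isomorphic to $\sd\Sigma$.

If $\sd\Delta$ were shellable, either absolutely or relative to a subcomplex
of its boundary, then $\sd\Sigma$ would be shellable by
Lemma~\ref{lem:Link}. This contradicts Theorem~\ref{thm:Fan}. \qed

\end{document}
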